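\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\lam}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\dom}{\mathrm{dom}\,}
\DeclareMathOperator*{\argmin}{argmin}
\newcommand{\hr}{\par\noindent\rule[0.5ex]{\columnwidth}{1pt}\par}

\begin{document}

\title{The complexity of multi-cut bundle methods\\ in finite dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies how much a bundle method gains by keeping all of its cuts. The known guarantees for Lipschitz convex problems are of order $\eps^{-2}$, as for a single cut, while experiments reported since 1995 suggest about $n\ln(1/\eps)$ iterations in dimension $n$. We prove that the worst-case complexity of the multi-cut proximal bundle method with a large prox stepsize is $\Theta(\ln^{n+1}(1/\eps))$ for every fixed $n\ge2$. No smoothness, polyhedrality or growth condition is assumed. The complexity remains $\eps^{-o(1)}$ while $n=o(\ln(1/\eps)/\ln\ln(1/\eps))$, and it is at least $\eps^{-2+o(1)}$ once $n/\ln(1/\eps)\to\infty$. We also show that the level method of Lemar\'echal, Nemirovskii and Nesterov can need $\Omega(\eps^{-1/2})$ iterations in the plane, so the empirical law fails for the method for which it was stated. Freezing the level and the center during each phase restores a polylogarithmic bound in every fixed dimension.
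\end{abstract}

\section{Introduction}\label{sec:intro}

This paper determines how the iteration count of multi-cut bundle methods depends on the accuracy $\eps$ and the dimension $n$ for the convex composite problem
\begin{equation}\label{eq:prob}
\phi_*:=\min\{\phi(x):=f(x)+h(x):x\in\R^n\}.
\end{equation}
Here $f$ is accessed through values and subgradients, the latter of norm at most $M$, and $h$ is handled exactly in the subproblems. A standard example is a two-stage stochastic program, where $f$ is an expected recourse cost or its sample average.

{\bf Literature Review.}
The cutting plane method \cite{kelley} minimizes the maximum of all linearizations (cuts) of $f$ computed so far. It can need on the order of $\eps^{-(n-1)/2}$ iterations, up to a factor depending on $n$ \cite[Section 3.3.2]{nesterov}. Proximal bundle methods \cite{lemarechal,wolfe} stabilize it with a quadratic term, and level methods \cite{lnn} with a projection. Both are standard tools in stochastic programming \cite{blz,rusz}.

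Complexity bounds for proximal bundle methods appear in \cite{dg,dr,kiwiel,lm1,lm2}. On a domain of diameter $D$, the best of them is ${\cal O}(M^2D^2/\eps^2)$, which is also the bound for the level method. Faster rates are known under extra structure, such as smoothness, growth conditions \cite{dg} or polyhedrality \cite{fs}, with constants that depend on this structure. The general bounds do not improve when more cuts are kept, and a single aggregated cut attains them up to a logarithm \cite{lm2}.

Liang, Guigues and Monteiro \cite{lgm} carried the single-cut method over to stochastic problems and asked what can be proved for models with several cuts. Liang, Monteiro and Zhang \cite{lmz} later analyzed multi-cut stochastic approximation methods. A more basic question lies behind that of \cite{lgm}, and it arises even with exact cuts: \emph{does keeping many cuts improve the worst-case rate, and by how much?}

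Experience says that the gain is large. The level method has been observed to need about $n\ln(1/\eps)$ iterations \cite{btn,lnn}. This order is achieved by center-based methods such as that of \cite{vaidya}, whose iterations are quite different. To our knowledge, the observation has been neither proved nor refuted, and no bound polylogarithmic in $1/\eps$ was known for proximal bundle or level methods on general Lipschitz convex functions in dimension $n\ge2$.

{\bf Contributions.}
Let $Q=MD/\eps$, and let MPB denote the multi-cut proximal bundle method. With prox stepsize $D^2/\eps$, we prove the following.
\begin{itemize}
\item[i)] MPB needs at most $(Cn^6\ln(2+Q))^{n+1}$ iterations on every instance.
\item[ii)] For every $n\ge2$, it needs at least $\lfloor \ln Q/(Cn\ln n)\rfloor^{n+1}$ iterations on some instance. Thus the exponent $n+1$ is exact.
\item[iii)] For every $\eta>0$, it needs $\Omega(Q^{2-\eta})$ iterations on some instance of dimension ${\cal O}_\eta(\ln Q)$.
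\end{itemize}
Keeping all cuts therefore improves the single-cut guarantee from polynomial to polylogarithmic in fixed dimension. The improvement disappears at a dimension of order $\ln Q$, up to a factor $\ln\ln Q$. For level methods we prove two further results.
\begin{itemize}
\item[iv)] The level method of \cite{lnn} needs $\Omega(\sqrt Q)$ iterations on an instance with $n=2$.
\item[v)] A variant that freezes the level and the center during each phase needs at most $(Cn^6\ln Q)^{n+2}$ iterations.
\end{itemize}
These results concern exact cuts. They apply to stochastic programs through a fixed sample (Corollary~\ref{cor:stoch}).

The upper bounds use no volume argument. We show that a long run forces some subproblem to have positive multipliers on cuts of many different ages, while Carath\'eodory's theorem allows only $n+1$ such cuts. The lower bounds make the iterates count, in the tradition of Klee and Minty \cite{km}. The closest construction known to us is the exponential example for Wolfe's method in \cite{dhr}, which concerns an algorithm that discards points and uses a different insertion rule.

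{\bf Organization of the paper.}
Section~\ref{sec:methods} states the assumptions and the methods. The results for MPB are in Section~\ref{sec:mpb} and those for level methods are in Section~\ref{sec:level}. Section~\ref{sec:proofs} proves the theorems, and Section~\ref{sec:remarks} discusses their scope.

\subsection{Basic definitions and notation}

The Euclidean norm is $\|\cdot\|$ and the maximum norm is $\|\cdot\|_\infty$. An $\eps$-solution of \eqref{eq:prob} is a point $x$ with $\phi(x)-\phi_*\le\eps$. The letter $C$ denotes absolute constants, which may change from one occurrence to the next. An interval of indices is a set $I$ of consecutive integers, and $|I|$ is its cardinality.

\section{Assumptions and the bundle methods}\label{sec:methods}

\subsection{Assumptions}

\begin{assumption}\label{as}
\begin{itemize}
\item[(A1)] $f$ and $h$ are proper, closed and convex, and $\dom h\subset\dom f$;
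\item[(A2)] at every $x\in\dom h$, an oracle returns $f(x)$ and some $f'(x)\in\partial f(x)$ with $\|f'(x)\|\le M$;
\item[(A3)] problem \eqref{eq:prob} has an optimal solution.
\end{itemize}
\end{assumption}

Let $d_0$ be the distance from the initial point $x_0$ to the optimal set. Given iterates $x_0,x_1,\ldots$, define the cuts and the models by
\[
\ell_j(\cdot):=f(x_j)+\inner{f'(x_j)}{\cdot-x_j},\qquad f_j:=\max_{i<j}\ell_i .
\]

\subsection{Description of the methods}

\hr
MPB
\hr
\noindent{\bf Input:} $\lam>0$, $\delta>0$ and $x_0\in\dom h$.
\begin{itemize}
\item[0.] Set $x^c=x_0$ and $j=1$, and compute $\ell_0$;
\item[1.] compute
\begin{equation}\label{eq:sub}
x_j=\argmin_{u\in\R^n}\Big\{f_j(u)+h(u)+\frac1{2\lam}\|u-x^c\|^2\Big\}
\end{equation}
and the cut $\ell_j$;
\item[2.] if $f(x_j)-f_j(x_j)\le\delta$, set $x^c\leftarrow x_j$; set $j\leftarrow j+1$ and go to step 1.
\end{itemize}
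\hr

An iteration is \emph{serious} if the test in step 2 succeeds and \emph{null} otherwise. A \emph{cycle} is a maximal run of null iterations, possibly empty, together with the serious iteration that ends it. We write
\[
\kappa:=\lam M^2/\delta .
\]
The dimension-free analyses in \cite{lm1,lm2} give cycle lengths of order $1+\kappa$, up to a logarithm.

For level methods, $h$ is the indicator function of a compact convex set $X$ of diameter at most $D$. The \emph{level method} \cite{lnn} with parameter $\alpha\in(0,1)$ computes
\[
L_j=\min_X f_{j+1},\qquad U_j=\min_{i\le j}f(x_i),
\]
and takes as $x_{j+1}$ the projection of $x_j$ onto $\{x\in X:f_{j+1}(x)\le L_j+\alpha(U_j-L_j)\}$.

The \emph{frozen level method} is organized in phases, as in \cite{btn}, and keeps all cuts. It starts from $L=\min_X\ell_0$ and $U=f(x_0)$. A phase fixes $\Delta=U-L$, the level $\vartheta=(L+U)/2$ and a center $x^c\in X$, and then repeats the following step.
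\begin{itemize}
\item If $\min_Xf_j\ge\vartheta$, set $L=\vartheta$ and end the phase.
\item Otherwise let $x_j$ be the projection of $x^c$ onto $\{x\in X:f_j(x)\le\vartheta\}$ and add the cut $\ell_j$. If $f(x_j)\le\vartheta+\Delta/4$, set $U=f(x_j)$ and end the phase.
\end{itemize}
The method stops when $U-L\le\eps$.

\section{Complexity results for MPB}\label{sec:mpb}

\subsection{Upper and lower bounds}

The first result holds for all inputs of MPB. It is proved in Subsection~\ref{sub:upper}.

\begin{theorem}\label{thm:upper}
Under Assumption~\ref{as}, MPB has the following properties:
\begin{itemize}
\item[a)] every cycle has at most $\big(Cn^6\ln(2+\kappa)\big)^{n+1}$ iterations;
\item[b)] one of the first $K$ serious iterates satisfies $\phi(x_j)-\phi_*\le\delta+d_0^2/(2\lam K)$.
\end{itemize}
\end{theorem}

Statement (b) is the usual estimate for an inexact proximal point method. The new part is (a).

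Given $(\lam,\delta,M)$, call an instance satisfying Assumption~\ref{as}, together with an initial point, \emph{$T$-hard} if:
\begin{itemize}
\item $f$ is piecewise linear and $h$ is the indicator function of a polytope of diameter at most $\sqrt{\lam\delta}$;
\item the first $T$ iterations of MPB are null, $f$ is differentiable at $x_0,\ldots,x_T$, and none of these points is a $2\delta$-solution;
\item $x_1,\ldots,x_T$ do not change if each subproblem \eqref{eq:sub} uses an arbitrary stepsize $\lam_j\ge\lam$ and an arbitrary center in $\dom h$.
\end{itemize}
On such an instance, neither the choice of subgradients nor the rule for serious iterations can help. The next result is proved in Subsection~\ref{sub:lower}.

\begin{theorem}\label{thm:lower}
Let $\lam,\delta,M>0$ be given with $\kappa\ge2$.
\begin{itemize}
\item[a)] If $n\ge2$ and $\ln\kappa\ge Cn\ln n$, there is a $T$-hard instance in $\R^n$ with
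\[
T\ge\Big\lfloor\frac{\ln\kappa}{Cn\ln n}\Big\rfloor^{n+1}.
\]
\item[b)] For every $\eta\in(0,1)$ there is $C_\eta$ such that, if $\kappa\ge C_\eta$ and $n\ge C_\eta\ln\kappa$, there is a $T$-hard instance in $\R^n$ with $T\ge\kappa^{1-\eta}/C_\eta$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:main}
Let $\delta=\eps/2$, $\lam=D^2/\eps$ and $Q=MD/\eps$. Let $N(n,Q)$ be the largest number of iterations that MPB needs to generate an $\eps$-solution, over all instances in $\R^n$ whose domain has diameter at most $D$. As $Q\to\infty$:
\begin{itemize}
\item[a)] $N(n,Q)=\Theta(\ln^{n+1}Q)$ for every fixed $n\ge2$;
\item[b)] $N(n,Q)\le Q^{o(1)}$ if $n=o(\ln Q/\ln\ln Q)$;
\item[c)] $N(n,Q)\ge Q^{2-o(1)}$ if $n/\ln Q\to\infty$.
\end{itemize}
\end{corollary}

\begin{proof}
Here $\kappa=2Q^2$ and $\sqrt{\lam\delta}\le D$. By Theorem~\ref{thm:upper}(b), one cycle suffices. Now apply Theorems~\ref{thm:upper}(a) and~\ref{thm:lower}.
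\end{proof}

No other constant stepsize yields a bound polynomial in $n$ and $\ln Q$. If $\lam\ge D/M$, Theorem~\ref{thm:lower} applies with the stepsize $D/M$, for which $\kappa=2Q$. If $\lam<D/M$, take $f(x)=2\eps x/D$ on $[0,D]$ and $x_0=D$. Each iteration then moves by at most $2\lam\eps/D$, so at least $Q/4$ iterations are needed.

\subsection{A consequence for stochastic programs}

Let $f=\E[F(\cdot,\xi)]$, where $F(\cdot,\xi)$ is convex and $M$-Lipschitz on $\R^n$. The distribution of $\xi$ may be continuous. Running MPB on a sample average is a form of regularized decomposition \cite{rusz}. The dimension-free analysis gives ${\cal O}(Q^2)$ passes over ${\cal O}(Q^2)$ samples. In fixed dimension, the next result reduces the total to $Q^2$ times a polylogarithmic factor.

\begin{corollary}\label{cor:stoch}
Let Assumption~\ref{as} hold, $d_0\le D$ and $Q=MD/\eps\ge2$. Let $\hat f$ be the average of $F(\cdot,\xi)$ over $N=\lceil8Q^2\rceil$ independent samples. Apply MPB to $\hat f+h$ with $\lam=D^2/\eps$ and $\delta=\eps/(512Q^2)$. Its first serious iterate $x$ satisfies $\E[\phi(x)]-\phi_*\le\eps$, and is found with at most $Q^2(Cn^6\ln Q)^{n+1}$ evaluations of $F$ and its subgradient.
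\end{corollary}

\begin{proof}
The count follows from Theorem~\ref{thm:upper}(a). For the accuracy we use the stability argument of \cite{ssss}. Let $\hat x$ minimize $\Psi=\hat f+h+\|\cdot-x_0\|^2/(2\lam)$, so that $\E[\Psi(\hat x)]\le\phi_*+\eps/2$. Replacing one sample changes $\Psi$ by a $(2M/N)$-Lipschitz function and moves $\hat x$ by at most $2\lam M/N$. Exchanging each sample with an independent copy thus gives $\E[(f-\hat f)(\hat x)]\le2\lam M^2/N\le\eps/4$.

The test in step 2 gives $\Psi(x)\le\Psi(\hat x)+\delta$, and hence $\|x-\hat x\|\le\sqrt{2\lam\delta}=\eps/(16M)$. Therefore
\[
\phi(x)\le\Psi(x)+(f-\hat f)(x)\le\Psi(\hat x)+\delta+(f-\hat f)(\hat x)+\eps/8 .
\]
Taking expectations finishes the proof.
\end{proof}

\section{Complexity results for level methods}\label{sec:level}

The two results of this section are proved in Subsection~\ref{sub:level}.

\begin{theorem}\label{thm:plane}
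Let $\alpha\in(0,1)$ and let $T\ge2/(1-\alpha)$ be an integer. There is a piecewise linear convex function $f$ on a unit square in $\R^2$, with Lipschitz constant at most $13T^2/\alpha$, and an initial point such that the level method satisfies $f(x_j)-\phi_*\ge1/2$ for $j=0,\ldots,T$. Moreover, $f$ is differentiable at these iterates.
\end{theorem}

Taking $\eps=1/4$ shows that the level method needs $\Omega(\sqrt Q)$ iterations for each fixed $\alpha$. In particular, it admits no bound of the form $c(n)\ln^{p(n)}Q$, whatever the functions $c$ and $p$. The example uses a level that decreases slightly at every iteration. A method that holds the level and the center fixed behaves differently.

\begin{theorem}\label{thm:frozen}
Let Assumption~\ref{as} hold and $Q=MD/\eps\ge2$. The frozen level method stops with an $\eps$-solution after at most $(Cn^6\ln Q)^{n+2}$ oracle calls.
\end{theorem}

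\section{Proofs of main results in Sections~\ref{sec:mpb} and~\ref{sec:level}}\label{sec:proofs}

Subsection~\ref{sub:tech} proves a statement about matrices from which both upper bounds follow. The remaining subsections prove the four theorems.

\subsection{Proofs of some technical results}\label{sub:tech}

Consider numbers $t_1<\cdots<t_T$ and a matrix $A=(A_{ji})$. Its columns are indexed by $1,\ldots,T$, and its rows by $1,\ldots,T$ and possibly some nonpositive integers. In the applications, $A_{ji}$ is the violation of cut $j$ at iterate $i$, and $t_i$ is the optimal value of subproblem $i$. Put $V_i:=A_{ii}$ and $r:=n+2$, and assume the following for some $R\ge1$.
\begin{itemize}
\item[(P1)] $A$ has rank at most $r$, $V_i>0$, $A_{ji}\le V_i$ for all $j$, and $A_{ji}\le0$ for $j<i$.
\item[(P2)] For every $k$ there are multipliers $\mu^k_j\ge0$, supported on at most $n+1$ indices $j<k$, such that
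\begin{equation}\label{eq:mult}
\sum_j\mu_j^kA_{ji}\ge t_k-t_i\qquad\forall i.
\end{equation}
\item[(P3)] $\max_iV_i\le R\min_iV_i$, and $t_T-t_1\le R(t_{i+1}-t_i)$ for all $i<T$.
\end{itemize}

\begin{proposition}\label{prop:key}
Under (P1)--(P3), we have $T<2S^{n+1}$, where $S:=54r^6\log_2(2R)$.
\end{proposition}

Let $B_{ji}:=A_{ji}/V_i$. This matrix has rank at most $r$, unit diagonal, and entries at most $1$. Fix an interval $I\subset\{1,\ldots,T\}$ with first element $a$. For $k\in I\setminus\{a\}$ define
\[
\Phi_k:=\max_{a\le i<k}\frac{t_k-t_i}{V_i},\qquad W_k:=\min_{a\le i\le k}V_i ,
\]
and let $j(k)$ maximize $\mu^k_j$ over $a\le j<k$. The first lemma shows that row $j(k)$ of $B$ is bounded on the past, and is small on the future for as long as $t$ changes little.

\begin{lemma}\label{lem:row}
For every $k\in I\setminus\{a\}$, we have $\mu^k_{j(k)}>0$ and
\begin{align}
|B_{j(k)i}|&\le n &&\text{if } a\le i<k,\label{eq:past}\\
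|B_{j(k)i}|&\le\frac{(n+1)(t_i-t_k)}{\Phi_kV_i} &&\text{if } i\ge k.\label{eq:future}
\end{align}
\end{lemma}

\begin{proof}
Write $\mu=\mu^k_{j(k)}$ and let $a\le i<k$. The terms of \eqref{eq:mult} with $j<a$ are nonpositive. Apart from $j(k)$, at most $n$ indices $j\ge a$ have a nonzero multiplier, and each satisfies $\mu^k_jB_{ji}\le\mu$. Hence
\[
0<\frac{t_k-t_i}{V_i}\le\mu\,(B_{j(k)i}+n)\le\mu(n+1).
\]
This proves \eqref{eq:past} and $\mu\ge\Phi_k/(n+1)>0$. If $i\ge k$, all terms of the sum in \eqref{eq:mult} are nonpositive. Then $\mu|A_{j(k)i}|\le t_i-t_k$, which gives \eqref{eq:future}.
\end{proof}

The second lemma finds a long subinterval in which every subproblem uses a cut from the earlier part of $I$. Its proof uses the familiar fact that a matrix close to the identity has high rank (see, e.g., \cite{alon}).

\begin{lemma}\label{lem:split}
If $|I|\ge S$, there is an interval $I'\subset I\setminus\{a\}$ with $|I'|\ge|I|/S$ such that $j(k)<\min I'$ for all $k\in I'$.
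\end{lemma}

\begin{proof}
The sequence $\Phi_k$ is nondecreasing and $W_k$ is nonincreasing. By (P3), they vary by factors of at most $R^2$ and $R$, respectively. Hence $I\setminus\{a\}$ splits into at most $3\log_2(2R)$ intervals on which both $\lfloor\log_2\Phi_k\rfloor$ and $\lfloor\log_2W_k\rfloor$ are constant.

Consider one of these intervals, with first element $p$. On it we have $\Phi_p\le\Phi_k\le2\Phi_p$ and $V_k\ge W_p/2$. Choose $s\in[a,p]$ with $V_s=W_p$. For $k>p$ in the interval,
\[
t_k-t_p\le t_k-t_s\le\Phi_kV_s\le2\Phi_pW_p .
\]
So the interval splits further into at most $4r^4$ intervals on each of which $t$ varies by at most $\Phi_pW_p/(2r^4)$. If $k\le i$ lie in one of these, then \eqref{eq:future} gives
\begin{equation}\label{eq:small}
|B_{j(k)i}|\le(n+1)/r^4 .
\end{equation}

Let $G$ be the longest of all the intervals obtained, and let $N=r^2+1$. Since $r\ge3$, we have $S\ge48Nr^4\log_2(2R)$, and thus
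\[
|G|\ge\frac{|I|-1}{12r^4\log_2(2R)}\ge\frac{2N|I|}{S}.
\]
As $|I|/S\ge1$, the interval $G$ contains $N$ disjoint intervals $G_1,\ldots,G_N$, in increasing order, each with at least $|I|/S$ elements.

Suppose that none of them can serve as $I'$. Then each $G_p$ contains some $k_p$ for which $j_p:=j(k_p)$ also lies in $G_p$. For $p<q$ we have $j_p<k_p<j_q<k_q$. Hence \eqref{eq:small} and \eqref{eq:past} give
\[
|B_{j_pj_q}|\le(n+1)/r^4,\qquad |B_{j_qj_p}|\le n .
\]
The $N\times N$ matrix with entries $B_{j_pj_q}B_{j_qj_p}$ therefore has unit diagonal, and its other entries have absolute value less than $1/r^2$. It is strictly diagonally dominant, so its rank is $r^2+1$. But it is the entrywise product of two matrices of rank at most $r$, so its rank is at most $r^2$. This is a contradiction.
\end{proof}

\noindent{\bf Proof of Proposition~\ref{prop:key}:}
Suppose that $T\ge2S^{n+1}$. Starting from $I_0=\{1,\ldots,T\}$, apply Lemma~\ref{lem:split} repeatedly to obtain $I_0\supset I_1\supset\cdots\supset I_{n+1}$ with $|I_{n+1}|\ge2$. Let $a_p=\min I_p$ and $k=\max I_{n+1}$. By Lemmas~\ref{lem:row} and~\ref{lem:split}, the support of $\mu^k$ meets $[a_p,a_{p+1})$ for each $p=0,\ldots,n$. By Lemma~\ref{lem:row} applied to $I_{n+1}$, it also meets $[a_{n+1},k)$. The support thus has at least $n+2$ elements, contrary to (P2). \qed

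\subsection{Proof of Theorem~\ref{thm:upper}}\label{sub:upper}

a) Suppose that a cycle begins with $T+1$ null iterations, where $T\ge1$. Renumber them $0,\ldots,T$, so that older cuts have negative indices. Put $\psi=h+\|\cdot-x^c\|^2/(2\lam)$ and
\[
t_i=f_i(x_i)+\psi(x_i),\qquad A_{ji}=\ell_j(x_i)-f_i(x_i),\qquad 1\le i\le T .
\]
Then $V_i=f(x_i)-f_i(x_i)>\delta$. Condition (P1) holds because the cuts are affine, $\ell_j\le f$, and $\ell_j\le f_i$ for $j<i$.

By optimality in \eqref{eq:sub}, there is $g_k\in\partial f_k(x_k)$ with $-g_k\in\partial\psi(x_k)$. By Carath\'eodory's theorem, $g_k=\sum_j\mu^k_j\nabla\ell_j$ is a convex combination of the gradients of at most $n+1$ cuts of $f_k$ that are active at $x_k$. The function $\sum_j\mu_j^k\ell_j+\psi$ is then minimized at $x_k$, with value $t_k$. Evaluating it at $x_i$ gives \eqref{eq:mult}, so (P2) holds.

It remains to check (P3). We have $x_k=(\mathrm{Id}+\lam\partial h)^{-1}(x^c-\lam g_k)$ with $\|g_k\|\le M$. Since the resolvent is nonexpansive, any two iterates of the cycle are within distance $2\lam M$. Hence
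\[
\delta<V_i\le f(x_i)-\ell_0(x_i)\le2M\|x_i-x_0\|\le4\lam M^2 .
\]
Also, $t_T\le f(x_1)+\psi(x_1)=t_1+V_1$. We now use the standard null-step estimate (cf.\ \cite{kiwiel}). Let $d=\|x_{i+1}-x_i\|$. Strong convexity of $f_i+\psi$ and the inequality $f_{i+1}-f_i\ge\max\{0,\ell_i-f_i\}$ give
\[
t_{i+1}-t_i\ge\frac{d^2}{2\lam}+\max\{0,V_i-2Md\}\ge\frac{V_i^2}{32\lam M^2},
\]
where the last inequality follows by comparing $d$ with $V_i/(4M)$. Since $4\kappa>1$, condition (P3) holds with $R=128\kappa^2$. Proposition~\ref{prop:key} now yields (a).

b) Let $x_*$ be the optimal solution closest to $x_0$. At a serious iteration with old center $x^c$, strong convexity in \eqref{eq:sub} gives
\[
\phi(x_j)-\delta\le f_j(x_j)+h(x_j)\le\phi_*+\frac{\|x_*-x^c\|^2-\|x_*-x_j\|^2}{2\lam}.
\]
Averaging over the first $K$ serious iterations proves (b). \qed

\subsection{Proof of Theorem~\ref{thm:lower}}\label{sub:lower}

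We first build a linear program whose solutions run through all $P$-digit numbers in base $m+1$ as most violated constraints are added. Let $P,m\ge1$. Each digit is stored in a block of $d$ coordinates. Raising a digit from $i$ to $i+1$ increases coordinate $\iota(i)$ of its block by $s_i$. We use two sets of parameters, where $0\le i\le m$:
\[
\begin{array}{c|ccccc}
 & d & \iota(i) & s_i & \rho & \beta\\ \hline
\text{type A} & 1 & 1 & (4P+1)^i & 2 & 1/(4P)\\
\text{type B} & m+1 & i+1 & 1 & 1+1/(Pm) & 0
\end{array}
\]
Let $e(0)=0\in\R^d$, and obtain $e(i+1)$ from $e(i)$ by adding $s_i$ to coordinate $\iota(i)$. Define $\pi_i(u):=(u-e(i))_{\iota(i)}/s_i$. Then
\begin{equation}\label{eq:pi}
\pi_i(e(i))=0,\qquad \pi_i(e(i'))\ge1\ \text{ for } i'>i,\qquad \pi_i(u)\ge-\beta\ \text{ for } u\ge0 .
\end{equation}

Order the words $w\in\{0,\ldots,m\}^P$ lexicographically. Let $|w|$ be the digit sum of $w$ and let $\bar w=(m,\ldots,m)$. Write $y=(y^1,\ldots,y^P)\in\R^{Pd}$ and put $y(w)=(e(w_1),\ldots,e(w_P))$. For $v\ne\bar w$, let $p$ be the last position with $v_p<m$, and define
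\[
\bar a_v(y):=1-\pi_{v_p}(y^p)-2\sum_{q<p}\pi_{v_q}(y^q),\qquad a_v:=\rho^{Pm-|v|}\,\bar a_v .
\]
Finally, let $E=\sum_{i=0}^ms_i$, and let $c\in\R^{Pd}$ have all entries of block $p$ equal to $c_p:=(8E)^{-p}$.

\begin{lemma}\label{lem:counter}
For both types and every word $w$, the following statements hold:
\begin{itemize}
\item[a)] $a_v(y(w))\le0$ for all $v<w$; if $w\ne\bar w$, then $a_w(y(w))\ge1$ and $a_w(y(w))>a_v(y(w))$ for all $v\ne w,\bar w$;
\item[b)] if $\|\tilde c-c\|_\infty\le c_P/2$, there are $\mu_v\ge0$ with $\sum_v\mu_v\le1$, supported on words $v<w$ with $a_v(y(w))=0$, such that $\tilde c+\sum_v\mu_v\nabla a_v$ is nonnegative and vanishes in every coordinate where $y(w)$ is positive.
\end{itemize}
\end{lemma}

\begin{proof}
a) For $w\ne\bar w$ we have $a_w(y(w))=\rho^{Pm-|w|}\ge1$. Let $v\ne w$, let $p$ be as in the definition of $\bar a_v$, and suppose that $\bar a_v(y(w))>0$. It suffices to show that $w<v$ and $a_v(y(w))<\rho^{Pm-|w|}$.

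Since $2P\beta\le1/2$, relation \eqref{eq:pi} forces $w_q\le v_q$ for all $q<p$. The same inequality holds for $q>p$, where $v_q=m$. If also $w_p\le v_p$, then $w<v$, $|w|<|v|$ and $\bar a_v(y(w))\le1+2P\beta<\rho$, as required. If $w_p>v_p$, then positivity requires type A, $w_p=v_p+1$, and $w_q<v_q$ for some $q<p$. In this case $w<v$, $|w|\le|v|$ and $\bar a_v(y(w))\le1/2$, which again suffices.

b) Consider a positive coordinate of $y(w)$, in block $p$. Let $i<w_p$ be the last step that raised it, and associate with it the word $v=(w_1,\ldots,w_{p-1},i,m,\ldots,m)$. Then $v<w$ and $\bar a_v(y(w))=0$. The gradient $\nabla\bar a_v$ equals $-1/s_i$ in this coordinate. Its other nonzero entries lie in earlier blocks and belong to $[-2,0)$.

We choose multipliers $\nu_v\ge0$ for these functions $\bar a_v$ block by block, for $p=P,\ldots,1$, so that those of block $p$ sum to at most $3c_pE/2$. When block $p$ is reached, the later multipliers have lowered each of its entries of $\tilde c$ by at most
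\[
3E\sum_{q>p}c_q\le\frac{3Ec_p}{8E-1}<\frac{c_p}2 .
\]
The remaining entries thus lie in $(0,3c_p/2]$. For each positive coordinate of the block, let $\nu_v$ be $s_i$ times the remaining entry. This makes that entry zero, and these $\nu_v$ sum to at most $3c_pE/2$. All multipliers together sum to at most $3/14$. Now take $\mu_v=\nu_v\rho^{|v|-Pm}\le\nu_v$.
\end{proof}

In both parts of the theorem we construct a $\Lambda$-Lipschitz function $g$ and a polytope $X$, and then rescale. Given $\theta>0$, we set $\sigma=\theta\Lambda/M$, take $f=\theta g(\cdot/\sigma)$, and let $h$ be the indicator function of $\sigma X$. Then $f$ is $M$-Lipschitz. In the unscaled variables, subproblem \eqref{eq:sub} with a stepsize $\lam_j\ge\lam$ minimizes over $X$ the model of $g$ plus
\begin{equation}\label{eq:chi}
\frac\chi2\|\cdot-x^c\|^2,\qquad 0<\chi\le\frac{\sigma^2}{\theta\lam}=\frac{\theta\Lambda^2}{\delta\kappa},\qquad x^c\in X .
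\end{equation}
We prove (b) first because it is simpler.

\medskip
\noindent{\bf Proof of Theorem~\ref{thm:lower}(b):}
Use type B with $d=\lceil32^{1/\eta}\rceil$, and let $P$ be the largest integer with $10^4(32d)^P\le\kappa$. For large $\kappa$ we have $P\ge1$. We work in dimension $Pd={\cal O}_\eta(\ln\kappa)$ and fix any further coordinates at zero. Let $X=[0,2]^{Pd}$ and
\[
g(y)=\inner cy+\max\{0,\max_va_v(y)\}.
\]
Since $\rho^{Pm}<3$, we may take $\Lambda=7\sqrt P$. Let $\theta=17\delta$, and start at $2\cdot\mathbf 1$, where $\mathbf 1$ is the all-ones vector. Every $a_v$ is negative there, so the first cut is $\inner c\cdot$.

We claim that the next iterates are the points $y(w)$, $w\ne\bar w$, in order. Suppose that $y(v)$ has been generated for all $v<w$. By Lemma~\ref{lem:counter}(a), the model is $\inner c\cdot+\max\{0,\max_{v<w}a_v\}$, and $\inner c\cdot$ is active at $y(w)$. The gradient of \eqref{eq:chi} at $y(w)$ has maximum norm at most $2\chi\le1666P/\kappa\le c_P/2$. Add it to $c$ to obtain $\tilde c$. Lemma~\ref{lem:counter}(b) is then the optimality condition for $y(w)$ in the subproblem. The minimizer is unique, so the claim follows.

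All $a_v$ are nonpositive at $\mathbf 1$, so $\min_Xg\le\inner c{\mathbf 1}\in[1/8,1/7]$. On the other hand, $g(2\cdot\mathbf 1)=2\inner c{\mathbf 1}$ and $g(y(w))\ge1$ for $w\ne\bar w$. After scaling, these points have optimality gap at least $\theta/8>2\delta$, and the model errors are at least $\theta>\delta$. A single piece of $g$ is maximal at each of them. The diameter of $\sigma X$ is $238\,\delta P\sqrt d/M\le\delta\sqrt\kappa/M=\sqrt{\lam\delta}$. The instance is therefore $(d^P-1)$-hard, and
\[
d^P\ge(32d)^{(1-\eta)P}\ge\Big(\frac{\kappa}{32\cdot10^4\,d}\Big)^{1-\eta}.\tag*{\qed}
\]

\medskip
\noindent{\bf Proof of Theorem~\ref{thm:lower}(a):}
Use type A with $P=n$. One counter gives $(m+1)^n$ iterations. To gain another factor $m$, we place small copies of it at points of a parabola.

\emph{Construction.} Write $x=(x',x'',u)\in\R\times\R\times\R^{n-2}$. Let $\Omega=100^{m+3}E$ and $\zeta_k=1000^{-k}$. For $k=1,\ldots,m+1$, define
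\begin{gather*}
Y_k(x):=\Omega\,\big(100^kx''-3\cdot10^kx'+2,\ \ 100^kx''-\tfrac32\cdot10^kx'+\tfrac12,\ \ u\big),\\
N_k(x):=\frac{\inner c{Y_k(x)}}{c_1\Omega},\qquad b_k:=\zeta_k\Big(\frac{N_k}4-1\Big).
\end{gather*}
Each $Y_k$ is an affine bijection. The absolute row sums of its linear part are at most $4\cdot100^k\Omega$. The absolute row and column sums of the inverse of this linear part are at most $3/\Omega$. Set
\[
X=\{x\in[-2,2]^n:Y_k(x)\ge0\ \ \forall k\},\qquad
g=\max_k\Big\{b_k+\max\{0,\max_va_v\circ Y_k\}\Big\}.
\]
For $1\le j\le m$, call $\{x_{j,w}:=Y_j^{-1}(y(w))\}_w$ the $j$-th cluster. Let $z_j=(10^{-j},100^{-j},0)$, and let cluster $0$ consist of the initial point $z_0$.

\emph{Values on the clusters.} With $\tau=10^{k-j}$, we have
\[
Y_k(z_j)=\Omega\,\big((\tau-1)(\tau-2),\ (\tau-1)(\tau-\tfrac12),\ 0\big).
\]
A point $x$ of cluster $j$ has $u\ge0$ and $\|x-z_j\|_\infty\le3E/\Omega$. Hence $\|Y_k(x)-Y_k(z_j)\|_\infty\le\Omega/100$. For $k\ne j$, it follows that $Y_k(x)\ge0$ and that its first coordinate is at least $\Omega$. Thus $x\in X$. Moreover, each $\pi_i$ is at least $2$ at this first coordinate, so \eqref{eq:pi} gives
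\begin{equation}\label{eq:off}
a_v(Y_k(x))<0\qquad\text{for all } v \text{ and all } k\ne j .
\end{equation}
Since $c_2/c_1\le1/8$, the same estimate gives $N_k(x)\le2.1$ for $k<j$, $0\le N_j(x)\le0.02$, and $0.7\tau^2\le N_k(x)\le1.2\tau^2$ for $k>j$. Therefore
\begin{equation}\label{eq:floors}
\begin{gathered}
b_k(x)<-\zeta_j\le b_j(x)<0\quad(k<j),\\
16\zeta_{j+1}\le b_{j+1}(x)\le29\zeta_{j+1},\qquad b_k(x)\le3\zeta_{j+1}\quad(k\ge j+2).
\end{gathered}
\end{equation}
For $j=0$, only the statements with $k>j$ apply.

By \eqref{eq:off}, \eqref{eq:floors} and Lemma~\ref{lem:counter}(a), the unique maximal piece of $g$ at $x_{j,w}$ is $b_j+a_w\circ Y_j$ if $w\ne\bar w$, and $b_{j+1}$ if $w=\bar w$. At $z_0$ it is $b_1$. In every case the value of $g$ is at least $16\zeta_{m+1}$. The origin corresponds to $\tau=0$ for all $k$, so it lies in $X$ and $g(0)<0$.

\emph{The iterates.} Assume that
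\begin{equation}\label{eq:chismall}
\chi\le\zeta_{m+1}c_n/12 .
\end{equation}
We claim that the iterates are the points $x_{j,w}$, ordered first by $j$ and then by $w$. Suppose that this holds for all points before $x_{j,w}$. The model then consists of pieces with $k<j$, the piece $b_j$, and the pieces $b_j+a_v\circ Y_j$ with $v<w$. By \eqref{eq:off}, \eqref{eq:floors} and Lemma~\ref{lem:counter}(a), $b_j$ is active at $x_{j,w}$.

In the coordinates $y=Y_j(x)$, the gradient of $b_j$ is $\omega c$, where $\omega=2E\zeta_j/\Omega\le1$. The gradient of \eqref{eq:chi} has maximum norm at most $12\chi/\Omega\le\omega c_n/2$. Write the sum of the two gradients as $\omega\tilde c$ and apply Lemma~\ref{lem:counter}(b). The multipliers $\omega\mu_v$ sum to at most $1$. They show that $x_{j,w}$ minimizes the objective of the subproblem over $\{Y_j\ge0\}$, and hence over $X$. This proves the claim.

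\emph{Choice of $m$.} Take $\theta=\delta/\zeta_{m+1}$. After scaling, the optimality gaps and the model errors at these iterates are at least $16\delta$. Since $E\le2(4n+1)^m$, each of $\Lambda$, $1/c_n$ and $1/\zeta_{m+1}$ can be bounded by $\exp(Cmn\ln n)$. By \eqref{eq:chi}, both \eqref{eq:chismall} and the diameter condition $4\sigma\sqrt n\le\delta\sqrt\kappa/M$ hold when $\ln\kappa\ge Cmn\ln n$ with a larger $C$. We may thus take $m=\lfloor\ln\kappa/(Cn\ln n)\rfloor$, and the instance is $m(m+1)^n$-hard. \qed

\subsection{Proofs of Theorems~\ref{thm:plane} and~\ref{thm:frozen}}\label{sub:level}

\noindent{\bf Proof of Theorem~\ref{thm:plane}:}
Use coordinates $(s,y)$ on $X=[0,1]\times[-1,0]$. Let $\Delta=1/(2T)$ and $\gamma=1/(8T^2)$. For $1\le k\le T$, put
\[
s_k=\alpha(1-(k-1)\Delta),\qquad x_k=(s_k,-\gamma k^2),\qquad G_k=1-k\Delta-s_k ,
\]
and let $x_0=(1,-\gamma)$. The assumption on $T$ gives $1\ge G_k\ge(1-\alpha)/2-\Delta\ge\Delta$. Let $i(s)=1+(\alpha-s)/(\alpha\Delta)$, so that $i(s_k)=k$. Define
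\[
\ell_0(s,y)=s,\qquad \ell_k(s,y)=s+G_k\big[1+y/\gamma+2k\,i(s)-k^2\big],\qquad f=\max_{0\le k\le T}\ell_k .
\]
Each gradient has norm at most $1+4T^2/\alpha+8T^2\le13T^2/\alpha$.

At $x_j$ with $j\ge1$, the bracket in $\ell_k$ equals $1-(j-k)^2$. At $x_0$ it is negative, because $i(1)<0$. Thus $\ell_j$ is the unique maximal piece at $x_j$, and $f(x_j)=1-j\Delta\ge1/2$ for $0\le j\le T$. At $(0,-1)$ the bracket equals $1-8T^2+2k(1+2T)-k^2<0$. Hence $\phi_*=0$, and every model that contains $\ell_0$ has minimum $0$ on $X$.

Suppose that $x_0,\ldots,x_k$ have been generated, with $k<T$. Then $L_k=0$ and $U_k=1-k\Delta$, so the level is $s_{k+1}$. For $k=0$ the projection is clearly $x_1$. For $k\ge1$, the point $x_{k+1}$ satisfies $\ell_j\le s_{k+1}$ for all $j\le k$, with equality for $j=0$ and $j=k$. We have $\nabla\ell_0=(1,0)$ and
\[
\nabla\ell_k=\Big(1-\frac{2kG_k}{\alpha\Delta},\ \frac{G_k}{\gamma}\Big),
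\]
whose first entry is negative and whose second entry is positive. The cone generated by these two gradients contains the nonnegative quadrant. It therefore contains $x_k-x_{k+1}=(\alpha\Delta,(2k+1)\gamma)$, and so $x_{k+1}$ is the projection of $x_k$. \qed

\medskip
\noindent{\bf Proof of Theorem~\ref{thm:frozen}:}
The method maintains $L\le\phi_*\le U$. Initially $U-L\le MD$, and each phase multiplies this gap by at most $3/4$. There are thus ${\cal O}(\ln Q)$ phases.

Fix a phase, so that $\eps<\Delta\le MD$. Let $x_1,\ldots,x_T$ be its first iterates, none of which ends it. Put $A_{ji}=\ell_j(x_i)-\vartheta$ and $t_i=\|x_i-x^c\|^2/2$. Then (P1) holds, and $\eps/4<V_i\le2MD$. Each projection satisfies Slater's condition, because $\min_Xf_k<\vartheta$. It therefore has Lagrange multipliers $\mu^k$, and by Carath\'eodory's theorem for cones we may take at most $n$ of them to be nonzero. The Lagrangian is at least $t_k$ on $X$, and evaluating it at $x_i$ gives (P2).

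The feasible sets of the projections are nested, so
\[
t_{i+1}-t_i\ge\frac12\|x_{i+1}-x_i\|^2\ge\frac{V_i^2}{2M^2}\ge\frac{\eps^2}{32M^2}.
\]
Since $t_T\le D^2/2$, condition (P3) holds with $R=16Q^2$. Proposition~\ref{prop:key} bounds the length of the phase by $(Cn^6\ln Q)^{n+1}$, and the theorem follows. \qed

\section{Concluding remarks}\label{sec:remarks}

In every fixed dimension $n\ge2$, the multi-cut proximal bundle method with a large prox stepsize has worst-case complexity $\Theta(\ln^{n+1}(1/\eps))$. In dimension proportional to $\ln(1/\eps)$, its exponent in $1/\eps$ comes arbitrarily close to that of a single cut. The empirical bound $n\ln(1/\eps)$ is false in the worst case, both for this method and for the level method.

{\bf Comparison with other methods:}
With $\lam=D^2/\eps$, the quadratic term in \eqref{eq:sub} never exceeds $\eps/2$. This small term turns the $\eps^{-(n-1)/2}$ behavior of the unstabilized cutting plane method into a polylogarithmic bound. In the proof it serves only to bound the ratios in (P3). Center-based methods \cite{vaidya} keep a better worst-case guarantee than any method considered here. Our bounds are asymptotic, and their constants are too large to predict iteration counts in practice.

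{\bf Extensions.}
Several questions remain open. First, the lower bounds for MPB do not cover variable metrics or rules that decrease the stepsize without limit. Second, the upper bounds require all cuts of a cycle to be kept, and we do not know whether a bundle whose size depends only on $n$ is enough. Third, a factor $\ln\ln Q$ separates the two regimes in Corollary~\ref{cor:main}. Finally, Corollary~\ref{cor:stoch} reuses one sample and assumes that $F(\cdot,\xi)$ is convex. Cuts built from fresh samples, as in \cite{lgm}, need not satisfy the inequality $A_{ji}\le V_i$ in (P1), so that setting requires a different argument.

\end{document}
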